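\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introthm}{Theorem}
\renewcommand\theenumi{\roman{enumi}}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Sp{Sp}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\size[1]{\lvert #1\rvert}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
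\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\lm{\lambda}
\newcommand\om{\omega}
\newcommand\sm{\smallsetminus}

\allowdisplaybreaks
\begin{document}

\title{Arbitrary idempotents in Matsuo algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rehren proved the Seress property for the linear idempotents of a Matsuo algebra with generic parameter $\al$, under a regularity hypothesis on its $3$-transposition group.
We remove both the hypothesis and the restriction to linear idempotents, and find the exact range of parameters: over an algebraically closed field, all idempotents of all Matsuo algebras with parameter $\al\neq0$ are Seress if and only if the characteristic is $0$ and $\al$ is transcendental.
For these $\al$, in finite dimension, we classify the idempotents, their $1$- and $0$-eigenspaces, and the maximal associative subalgebras.
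We also prove the Seress property on an explicit interval of real $\al$, and disprove Rehren's conjecture on very regular subgroups.
\end{abstract}

A diagonalisable idempotent $e$ of a commutative algebra is {\em Seress} if multiplication by its $1$- and $0$-eigenvectors preserves each of its eigenspaces.
This fragment of associativity allows a Peirce decomposition to be refined by a second idempotent orthogonal to $e$.
In a Jordan algebra it holds for every idempotent.
The axioms of an axial algebra, however, prescribe fusion rules only for a generating set of idempotents.

The basic examples are the Matsuo algebras $M_\al(\cG)$ \cite{matsuo,hrs}, spanned by the points of the Fischer space $\cG$ of a $3$-transposition group.
Rehren \cite{rehren} studied their {\em linear} idempotents, which are built from identities of parabolic subalgebras by taking differences.
His main result, \cite{rehren} Theorem 3.8, says that these are Seress when $\al$ is an indeterminate, provided that maximal inclusions of parabolic subgroups are {\em very regular}.
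He verified this regularity for the connected maximal parabolic subgroups in several families of groups, conjectured it for all connected groups, and proposed extending the theory to arbitrary idempotents.

Other special idempotents have been treated since, such as the double axes of \cite{gjmss}.
The results that we know for arbitrary idempotents rest on the Norton inequality $(uu,vv)\geq(uv,uv)$.
It was used, together with its case of equality, for the Griess algebra in \cite{conway,mn} and for Majorana algebras in \cite{cr15}.
Recently Castillo-Ramirez \cite{cr26} showed that the inequality alone, for a nondegenerate real Frobenius form, makes the $1$- and $0$-eigenspaces of every idempotent into subalgebras which annihilate one another.
This gives part of the Seress property in those real Matsuo algebras which satisfy the inequality.
Our main result makes no assumption on the group or the idempotent.

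\begin{introthm}[\ref{thm main}]
Let $\FF$ be algebraically closed of characteristic not $2$, and $0\neq\al\in\FF$. The following are equivalent.
\begin{enumerate}
\itemsep0pt
\item For every Fischer space $\cG$, every idempotent of $M_\al(\cG)_\FF$ is Seress.
\item For every finite Fischer space $\cG$, every linear idempotent of $M_\al(\cG)_\FF$ is Seress.
\item $\FF$ has characteristic $0$ and $\al$ is transcendental over $\QQ$.
\end{enumerate}
\end{introthm}

After the definitions in Section~\ref{sec pre}, we show in Section~\ref{sec lines} that the nonassociativity of $M_\al(\cG)$ is controlled by a module $W$ spanned by the oriented lines of $\cG$.
The defect in the Norton inequality is a quadratic form on $W$, and it is definite for small $\al\neq0$.
Expressing this defect by a form on tensors is a familiar idea (see \cite{whybrow,fox}), and $W$ takes the place of the weight-$3$ space in Miyamoto's proof of the inequality for vertex algebras \cite{miyamoto}.

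In Section~\ref{sec idempots} we show that, for finite $\cG$ and transcendental $\al$, there is one idempotent $e_S$ for each subset $S\subseteq\cG$ and there are no others.
Thus the algebra is generic in the sense of \cite{kt}, where the case of a single line is worked out.
The labelling follows an idea of Halpern and Obers \cite{ho}, who indexed solutions of the Virasoro master equation by graphs using a high-level expansion.
All the $e_S$ are defined over an ordered field in which $\al$ is infinitesimal, so positivity applies to all of them, and they are Seress.
For linear idempotents no field extension is needed (Corollary~\ref{cor linear}).
For a fixed space we also obtain

\begin{introthm}[\ref{thm special}]
For finite $\cG$, all idempotents of the complex algebra $M_\al(\cG)$ are Seress for all but finitely many $\al$.
If each point is collinear with at most $k$ others, then all idempotents of the real algebra $M_\al(\cG)$ are Seress for $\size\al<\frac2k$.
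\end{introthm}

\noindent
The constant $2$ is best possible. We do not determine the finite exceptional set of an individual $\cG$.

Section~\ref{sec symp} contains the counterexamples which complete Theorem~\ref{thm main}.
It also shows that the theorem of \cite{rehren} has to be read in characteristic $0$, and that the conjecture on very regular subgroups fails for $\Sym(14)\subseteq\Sp_{12}(2)$.

Finally, Section~\ref{sec tori} concerns the tori, or maximal associative subalgebras, of which \cite{rehren} finds those coming from chains of parabolic subgroups.
For $S\subseteq\cG$, let $\Gamma(S)$ be the graph on $S$ in which two collinear points are adjacent when the third point of their line is outside $S$.

\begin{introthm}[\ref{thm eigenspaces}, \ref{thm tori}]
Let $\cG$ be finite, $\FF$ algebraically closed of characteristic $0$, and $\al$ transcendental.
The $1$- and $0$-eigenspaces of $e_S$ have bases $\{e_C\}$, where $C$ runs over the components of $\Gamma(S)$ and of $\Gamma(\cG\sm S)$ respectively.
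The tori of $M_\al(\cG)_\FF$ correspond to the partitions of $\cG$ such that no line meets three parts and $\Gamma(S)$ is connected for each part $S$.
\end{introthm}

\section{Preliminaries}
\label{sec pre}

\begin{definition}
A {\em $3$-transposition group} is a group generated by a normal set $D$ of involutions whose pairwise products have order at most $3$.
Its {\em Fischer space} $\cG$ has point set $D$, and its lines are the triples $\{x,y,x^y\}$ for noncommuting $x,y\in D$.
\end{definition}

For distinct collinear points we write $x\sim y$, and $x\wedge y$ denotes the third point of their line.
A {\em subspace} is a subset closed under $\wedge$; it is again a Fischer space.
Conjugation by $x$ is an automorphism $\tau_x$ of $\cG$, which sends $y$ to $x\wedge y$ if $x\sim y$ and fixes $y$ otherwise.
We compose maps from right to left.
If $x\not\sim y$ then $\tau_x$ and $\tau_y$ commute, while $\tau_x\tau_y=\tau_y\tau_z=\tau_z\tau_x$ for a line $\{x,y,z\}$.

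We use two standard facts.
First (see \cite{asch}), two distinct intersecting lines generate a {\em plane}, that is, a subspace isomorphic to one of the following.
\begin{itemize}
\itemsep0pt
\item The dual affine plane $\cP_2^\vee$. Its points are the $2$-subsets $ij$ of $\{1,2,3,4\}$, its lines are the sets $\{ij,jk,ki\}$, and its automorphism group is $\Sym(4)$.
\item The affine plane $\cP_3$. Its point set is $\FF_3^2$, with $p\wedge q=-p-q$, and its automorphisms are the invertible affine maps.
\end{itemize}
Second, by Cuypers and Hall \cite{ch}, $3$-transposition groups are locally finite, so every finite set of points lies in a finite subspace. This is needed only to include infinite $\cG$ in our statements.

Throughout, $\al=2\bt$, and fields have characteristic different from $2$.

\begin{definition}[\cite{matsuo}]
Let $R$ be a commutative ring and $\bt\in R$.
The {\em Matsuo algebra} $A=M_\al(\cG)_R$ has $R$-basis $\cG$, with product and symmetric bilinear form
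\begin{equation}
xy=\begin{cases}x&\text{if }x=y,\\ \bt(x+y-x\wedge y)&\text{if }x\sim y,\\0&\text{otherwise,}\end{cases}
\qquad
(x,y)=\begin{cases}1&\text{if }x=y,\\ \bt&\text{if }x\sim y,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

We write $u=\sum_xu_xx$ for $u\in A$, $\ad(u)$ for multiplication by $u$, and $\sigma_S=\sum_{x\in S}x$ for finite $S\subseteq\cG$.
Modulo $\bt$, the product is coordinatewise.
Let $x\otimes y\in\End(A)$ be the map $a\mapsto(y,a)x$.
Evaluating on points, we see that
\begin{equation}
\label{eq ad}
\ad(x)=\bt(1-\tau_x)+x\otimes x\qquad\text{for }x\in\cG.
\end{equation}
As $\tau_x$ is an isometry and $\tau_x^2=1$, every $\ad(u)$ is self-adjoint.
Put
\begin{equation}
\rho(u)=\bt\sum_xu_x(1-\tau_x),\qquad\Delta_S=\sum_{x\in S}(1-\tau_x).
\end{equation}
Suppose that $\cH$ is a finite subspace whose collinearity graph is $k$-regular; a connected subspace is always regular.
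By \eqref{eq ad}, $x\sigma_\cH=(1+\bt k)x$ for $x\in\cH$.
So if $1+\bt k$ is invertible, the {\em parabolic subalgebra} $\la\cH\ra$ spanned by $\cH$ has an identity $\id_\cH$, and
\begin{equation}
\label{eq id}
\id_\cH=\frac{\sigma_\cH}{1+\bt k},\qquad\rho(\id_\cH)=\frac{\bt}{1+\bt k}\Delta_\cH.
\end{equation}
The identity of a disconnected subspace is the sum of the identities of its components.

Now let $R$ be a field. We write $A^e_\phi$ for the $\phi$-eigenspace of $\ad(e)$, and $A^e_{\{1,0\}}=A^e_1\oplus A^e_0$.

\begin{definition}[\cite{rehren}]
An idempotent $e$ is {\em Seress} if $\ad(e)$ is diagonalisable and $A^e_{\{1,0\}}A^e_\phi\subseteq A^e_\phi$ for all $\phi$.

The {\em linear idempotents} form the smallest set which contains the identities of the unital parabolic subalgebras, and contains $e-f$ whenever it contains $e$ and $f$ with $f\in A^e_1$.
\end{definition}

Thus a diagonalisable idempotent $e$ is Seress exactly when $\ad(e)$ commutes with $\ad(z)$ for all $z\in A^e_{\{1,0\}}$.
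A Seress idempotent satisfies
\begin{equation}
\label{eq 10}
A^e_1A^e_0\subseteq A^e_0\cap A^e_1=0.
\end{equation}

\section{Oriented lines}
\label{sec lines}

In this section $\cG$ is finite.
We make our constructions over the polynomial ring $R=\ZZ[\bt]$; they pass to any other ring by extension of scalars.

\begin{definition}
An {\em oriented line} is a line with one of its two cyclic orders.
Let $W$ be the $R$-module generated by the oriented lines, subject to the relations that the two orientations of a line are negatives of each other.
Define a bilinear map $\om\colon A\times A\to W$ by letting $\om(x,y)$ be the oriented line $(x,y,x\wedge y)$ if $x\sim y$, and $0$ for all other pairs of points.
\end{definition}

Choosing an orientation of each line gives a basis of $W$.
The map $\om$ is alternating, and the coefficient of the oriented line $(x,y,z)$ in $\om(u,v)$ is
\begin{equation}
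\label{eq det}
\det\begin{pmatrix}1&1&1\\u_x&u_y&u_z\\v_x&v_y&v_z\end{pmatrix}.
\end{equation}

\begin{lemma}
\label{lem comm}
There is a linear map $\kappa\colon W\to\End(A)$ which sends the oriented line $(x,y,z)$ to
\begin{equation}
\label{eq kappa}
\bt(\tau_x\tau_y-\tau_y\tau_x)+(x\otimes y-y\otimes x)+(y\otimes z-z\otimes y)+(z\otimes x-x\otimes z),
\end{equation}
and $[\ad(u),\ad(v)]=\bt\,\kappa(\om(u,v))$ for all $u,v\in A$.
\end{lemma}
\begin{proof}
Since $\tau_x\tau_y=\tau_y\tau_z=\tau_z\tau_x$, the expression \eqref{eq kappa} is invariant under cyclic permutations of $x,y,z$.
It changes sign when $x$ and $y$ are exchanged, so $\kappa$ is well-defined.

It suffices to prove the identity for distinct points $x,y$.
If $x\not\sim y$, then each of $\tau_x$ and $x\otimes x$ commutes with each of $\tau_y$ and $y\otimes y$, so both sides vanish by \eqref{eq ad}.
If $\{x,y,z\}$ is a line, then
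\begin{gather*}
[\tau_x,y\otimes y]=z\otimes y-y\otimes z,\qquad[x\otimes x,\tau_y]=x\otimes z-z\otimes x,\\
[x\otimes x,y\otimes y]=\bt(x\otimes y-y\otimes x),
\end{gather*}
and expanding $[\ad(x),\ad(y)]$ by \eqref{eq ad} gives $\bt$ times \eqref{eq kappa}.
\end{proof}

\begin{lemma}
\label{lem form}
There is a symmetric bilinear form $B$ on $W$ such that, for $w\in W$ and $a,b,c,d\in A$,
\begin{equation}
\label{eq B}
B(w,\om(c,d))=(c,\kappa(w)d),\qquad\bt B(\om(a,b),\om(c,d))=(ac,bd)-(bc,ad).
\end{equation}
Its Gram matrix in a basis of oriented lines is congruent to the identity modulo $\bt$.
\end{lemma}
\begin{proof}
Set $B'(a,b,c,d)=(c,\kappa(\om(a,b))d)$.
Lemma~\ref{lem comm} and self-adjointness give
\[
\bt B'(a,b,c,d)=(ac,bd)-(bc,ad).
\]
The right side is unchanged when the pairs $a,b$ and $c,d$ are exchanged, and hence so is $B'$, as $\ZZ[\bt]$ is a domain.
By definition $B'$ factors through the surjection $\om\colon A\otimes_RA\to W$ in its first pair of arguments, so it also does in the second. This defines $B$.

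Modulo $\bt$ the points are orthonormal.
So for points $c,d$ and an oriented line $\ell$, \eqref{eq kappa} shows that $(c,\kappa(\ell)d)$ is congruent to $\pm1$ if $\om(c,d)=\pm\ell$, and to $0$ otherwise.
\end{proof}

For real $\bt$ we can say how far positivity persists.

\begin{lemma}
\label{lem interval}
Suppose that each point is collinear with at most $k$ others, and that $\bt\in\RR$ satisfies $\size\bt k<1$.
Then the forms $(\,,)$ and $B$ are positive definite over $\RR$.
\end{lemma}
\begin{proof}
The Gram matrix of $(\,,)$ is strictly diagonally dominant, hence positive definite.
By Lemma~\ref{lem form} and continuity in $\bt$, it is enough to show that $B$ is nondegenerate whenever $\size\bt k<1$.
By \eqref{eq B}, this means showing that $\kappa(w)\neq0$ for $w\neq0$.

For an oriented line $m=\om(u,v)$, write $w_m=w(u,v)$ for its coefficient in $w$, so that $w_{-m}=-w_m$, and put $g_m=\tau_u\tau_v$.
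Let $w(u,v)=0$ for all other pairs of points.
Then
\[
\kappa(w)=\bt\sum_mw_mg_m+\sum_{u,v}w(u,v)\,u\otimes v,
\]
where $m$ runs over both orientations of all lines.
Choose $x\sim y$ with $\size{w(x,y)}$ maximal, and let $\ell$ be their line.
The coefficient of $x$ in $\kappa(w)y$ is
\begin{equation}
\label{eq coeff}
w(x,y)+\bt\Bigl(\sum_{v\sim x,\ v\sim y}w(x,v)+\sum_{m:\ g_my=x}w_m\Bigr).
\end{equation}
Each $v$ and $m$ occurring here lies in $\ell$ or else in a unique plane containing $\ell$.
For $m$, this holds because $m$ and $y$ generate a line or a plane, which contains $g_my=x$.
We count the terms.
\begin{itemize}
\itemsep0pt
\item The line $\ell$ contributes $v=x\wedge y$ and one of its orientations.
\item In a plane $\cP_2^\vee$, take $x=12$ and $y=23$. The $g_m$ act as the eight $3$-cycles in $\Sym(4)$. The only further terms come from $v=24$ and from the cycle $3\mapsto1\mapsto4\mapsto3$.
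\item In a plane $\cP_3$, the six points $v\notin\ell$ cancel in pairs, since $w(x,v)+w(x,x\wedge v)=0$. Each $g_m$ acts as a translation along $m$, so the further terms come from one orientation of each of the two other lines parallel to $\ell$.
\end{itemize}
Every plane containing $\ell$ is generated by $\ell$ and another line through $x$, so there are at most $\frac k2-1$ of them.
After cancellation, the bracket in \eqref{eq coeff} therefore has at most $k$ terms.
Hence \eqref{eq coeff} has absolute value at least $(1-\size\bt k)\size{w(x,y)}>0$.
\end{proof}

The last lemma of this section is needed only in Section~\ref{sec tori}.

\begin{lemma}
\label{lem theta}
There is a linear map $A\to\End(W)$, $u\mapsto\Theta_u$, such that
\begin{equation}
\label{eq theta}
\Theta_u\,\om(u,v)=\om(uu,v)+\om(u,uv)\qquad\text{for all }u,v\in A,
\end{equation}
and $\Theta_u\ell\equiv(u_x+u_y+u_z)\ell$ modulo $\bt$ for every oriented line $\ell=(x,y,z)$.
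\end{lemma}
\begin{proof}
Let $a$ be a point and $\ell$ an oriented line.
Put $\Theta_a\ell=(1+2\bt)\ell$ if $a\in\ell$, and $\Theta_a\ell=0$ if $a$ is collinear with no point of $\ell$.
Otherwise $a$ and $\ell$ generate a plane.
In $\cP_2^\vee$, the symbol $[ijk]=\om(ij,jk)$ is alternating in $i,j,k$, and for $\{i,j,k,l\}=\{1,2,3,4\}$ we put
\[
\Theta_{il}[ijk]=\bt\bigl(2[ijk]-2[ljk]+[lij]-[lik]\bigr).
\]
In $\cP_3$, let $[p;v]$ be the oriented line $(p,p+v,p-v)$, and put
\[
\Theta_a[p;v]=\bt\Bigl(3[p;v]-[a;v]+[-a-p;v]+\sum_{q\in p+\FF_3v}\bigl([q;a-q+v]-[q;a-q-v]\bigr)\Bigr),
\]
where the arithmetic inside square brackets is that of $\FF_3^2$.
The second formula does not depend on the choice of $p$ on the line.
Both formulas change sign with the orientation and are invariant under the automorphisms of the plane.
So $\Theta$ is well-defined, and it satisfies the stated congruence.

As $W$ is torsion-free, \eqref{eq theta} follows by putting $a=b=u$ and $c=v$ in the trilinear identity
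\begin{equation}
\label{eq polar}
\Theta_a\,\om(b,c)+\Theta_b\,\om(a,c)=2\om(ab,c)+\om(a,bc)+\om(b,ac).
\end{equation}
We verify this for points $a,b,c$, using its symmetry in $a$ and $b$.
When the three points are distinct and pairwise collinear, the right side is
\begin{equation}
\label{eq rhs}
\bt\bigl(3\om(a,c)+3\om(b,c)-2\om(a\wedge b,c)-\om(a,b\wedge c)-\om(b,a\wedge c)\bigr).
\end{equation}

If no two of the points are collinear, or if two of them span a line and the third is collinear with no point of it, then every term of \eqref{eq polar} vanishes.

Suppose that all three lie on $\ell=(x,y,z)$. We have $\om(x,xy)=2\bt\ell$.
For $(a,b,c)=(x,x,y)$, $(x,y,x)$ and $(x,y,z)$, both sides equal $2(1+2\bt)\ell$, $-(1+2\bt)\ell$ and $0$ respectively.

Suppose that they generate $\cP_2^\vee$. As edges on $\{1,2,3,4\}$ they form a path or a star, which leaves three cases. By definition,
\begin{align*}
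\Theta_{14}[123]&=\bt\bigl(2[123]+[124]-[134]-2[234]\bigr),\\
\Theta_{23}[124]&=\bt\bigl([123]+2[124]-2[134]-[234]\bigr),\\
\Theta_{12}[134]&=\bt\bigl(-[123]+[124]+2[134]-2[234]\bigr),
\end{align*}
so the two sides of \eqref{eq polar} agree in each row below.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
(a,b,c)&\text{left side}&\text{right side}\\\hline
(14,12,23)&\Theta_{14}[123]&\bt\bigl(2[123]+[124]-[134]-2[234]\bigr)\\
(14,23,12)&\Theta_{23}[124]-\Theta_{14}[123]&\bt\bigl(-[123]+[124]-[134]+[234]\bigr)\\
(14,12,13)&\Theta_{12}[134]-\Theta_{14}[123]&\bt\bigl(-3[123]+3[134]\bigr)
\end{array}
\]

Finally suppose that they generate $\cP_3$, and choose coordinates with $c=0$. Then
\[
\Theta_a[0;b]=\bt\bigl(3[0;b]+[0;a+b]-[b;a+b]+N(a,b)\bigr),
\]
where
\[
N(a,b)=[-a;b]-[-b;a]+[b;a]-[a;b]+[a+b;a-b]-[0;a-b]=-N(b,a).
\]
Hence the left side of \eqref{eq polar} is
\[
-\Theta_a[0;b]-\Theta_b[0;a]=\bt\bigl(-3[0;a]-3[0;b]-2[0;a+b]+[a;a+b]+[b;a+b]\bigr),
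\]
which is \eqref{eq rhs} term by term.
\end{proof}

\section{Idempotents}
\label{sec idempots}

We begin with the classical use of equality in the Norton inequality (compare \cite{conway,mn,cr15}), in the form that we need.

\begin{lemma}
\label{lem real}
Let $\cG$ be finite, $\KK$ a real closed field and $0\neq\bt\in\KK$.
Suppose that $(\,,)$ and $B$ are positive definite over $\KK$.
Then every idempotent $e$ of $A=M_\al(\cG)_\KK$ is Seress, and $\om(e,z)=0$ for all $z\in A^e_{\{1,0\}}$.
\end{lemma}
\begin{proof}
The self-adjoint map $\ad(e)$ is diagonalisable by the spectral theorem, which holds over real closed fields.
If $ez=\lm z$ with $\lm\in\{1,0\}$, then \eqref{eq B} gives
\[
\bt B(\om(e,z),\om(e,z))=(e,zz)-(ez,ez)=(\lm-\lm^2)(z,z)=0.
\]
Thus $\om(e,z)=0$, and $\ad(e)$ commutes with $\ad(z)$ by Lemma~\ref{lem comm}.
\end{proof}

In general an algebra acquires new idempotents over the algebraic closure, and Lemma~\ref{lem real} says nothing about those.
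The next lemma shows that none appear when $\bt$ is infinitesimal.

\begin{lemma}
\label{lem hensel}
Let $\cG$ be finite and $\bt$ an indeterminate.
For each $S\subseteq\cG$ there is a unique idempotent $e_S\in M_\al(\cG)_{\ZZ[[\bt]]}$ with $e_S\equiv\sigma_S$ modulo $\bt$.
Over any field $\Omega\supseteq\QQ((\bt))$, these are the only idempotents, and $uu=0$ implies $u=0$.
\end{lemma}
\begin{proof}
Modulo $\bt$, the element $\sigma_S$ is a zero of $u\mapsto uu-u$, and the derivative $2\ad(\sigma_S)-1$ is diagonal with entries $\pm1$.
Hensel's lemma gives the existence and uniqueness of $e_S$.

By the extension theorem for valuations, $\Omega$ has a valuation ring $O\supseteq\QQ[[\bt]]$ whose maximal ideal $\mathfrak m$ contains $\bt$.
Write a nonzero $u\in M_\al(\cG)_\Omega$ as $u=cv$, where $c\in\Omega$, all coordinates of $v$ lie in $O$, and $v_x=1$ for some $x$.
Then $(vv)_x\equiv1$ modulo $\mathfrak m$, so $uu\neq0$.

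If $u$ is idempotent, then $c\,(vv)_x=1$, so $c\in O$.
Thus $u$ reduces modulo $\mathfrak m$ to an idempotent for the coordinatewise product, that is, to some $\sigma_S$.
Now $(u+e_S)(u-e_S)=u-e_S$, and $\ad(u+e_S)-1$ is invertible because it reduces to a diagonal matrix with entries $\pm1$.
Therefore $u=e_S$.
\end{proof}

\begin{theorem}
\label{thm generic}
Let $\FF$ be algebraically closed of characteristic $0$, let $\al\in\FF$ be transcendental over $\QQ$, and let $\cG$ be any Fischer space.
Then every idempotent of $M_\al(\cG)_\FF$ is Seress.
If $\cG$ is finite, there are exactly $2^{\size\cG}$ idempotents, including $0$, and no nonzero element has square $0$.
\end{theorem}
\begin{proof}
Suppose first that $\cG$ is finite.
Order $\QQ((\bt))$ by calling a series positive when its lowest nonzero coefficient is positive.
Let $\KK$ be the real closure, and $\Omega$ the algebraic closure of $\KK$.
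The Gram matrices of $(\,,)$ and $B$ are congruent to the identity modulo $\bt$.
Their leading principal minors therefore lie in $1+\bt\ZZ[\bt]$ and are positive, so both forms are positive definite over $\KK$.
By Lemma~\ref{lem real}, every $e_S$ is Seress over $\KK$, and hence over $\Omega$.
With Lemma~\ref{lem hensel}, this proves the theorem for the field $\Omega$.

Let $\EE$ be the algebraic closure of $\QQ(\bt)$ in $\Omega$.
The systems $uu=u$ and $uu=0$ are defined over $\QQ(\bt)$ and have finitely many solutions over $\Omega$.
So their solutions lie over $\EE$, and no new ones appear over any extension of $\EE$.
Being Seress is unaffected by passing between an algebraically closed field and an extension of it.
As $\al$ is transcendental, there is an embedding $\EE\to\FF$ sending the indeterminate $\bt$ to $\frac\al2$, and the theorem follows for $\FF$.

If $\cG$ is infinite, then by local finiteness an idempotent $e$ and any two further elements lie in the span of a finite subspace.
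The finite case shows that every element is a sum of eigenvectors of $\ad(e)$, and that these multiply as required.
\end{proof}

In particular we recover the theorem of \cite{rehren} in characteristic $0$, over its original field and without its hypothesis.

\begin{corollary}
\label{cor linear}
Let $\FF$ be any field of characteristic $0$, let $\al\in\FF$ be transcendental over $\QQ$, and let $\cG$ be finite.
Then every linear idempotent of $A=M_\al(\cG)_\FF$ is Seress, with eigenvalues in $\QQ(\al)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm generic}, it suffices to prove the claim about eigenvalues, and for this we may take $\FF$ algebraically closed.
Let $\cH$ be a connected subspace and $H=\la\tau_x\mid x\in\cH\ra$.
The map $\Delta_\cH$ comes from a central element of the group algebra of $H$, so it is a scalar on each irreducible $H$-submodule of $A$.
This scalar is rational, because involutions have integer traces.
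Now $\ad(\id_\cH)$ is the identity on $\la\cH\ra$, and by \eqref{eq ad} it agrees with $\rho(\id_\cH)$ on $A/\la\cH\ra$.
By \eqref{eq id}, its eigenvalues lie in $\QQ(\al)$.

This property passes to sums and differences of commuting maps.
The adjoints of the identities of different components of a subspace commute, by Lemma~\ref{lem comm}.
So do $\ad(e)$ and $\ad(f)$ when $e$ is idempotent and $f\in A^e_1$, by Theorem~\ref{thm generic}.
The claim follows by induction.
\end{proof}

\begin{theorem}
\label{thm special}
Let $\cG$ be a finite Fischer space.
\begin{enumerate}
\itemsep0pt
\item There is a nonzero polynomial $P\in\ZZ[t]$ such that, whenever $\FF$ is algebraically closed and $\al\in\FF$ satisfies $P(\al)\neq0$, the algebra $M_\al(\cG)_\FF$ has exactly $2^{\size\cG}$ idempotents, all of them Seress.
\item If each point is collinear with at most $k$ others, and $\al\in\RR$ satisfies $\size\al<\frac2k$, then every idempotent of $M_\al(\cG)_\RR$ is Seress.
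\end{enumerate}
\end{theorem}
\begin{proof}
i. For fixed $\cG$, the conclusion is a first-order sentence in the language of rings with a constant $\al$.
By Theorem~\ref{thm generic}, it follows from the axioms of algebraically closed fields together with the sentences $P(\al)\neq0$ for all nonzero $P\in\ZZ[t]$.
By the compactness theorem, finitely many of these sentences suffice. Take the product of their polynomials.

ii. If $\al=0$, the product is coordinatewise and the claim is clear. Otherwise combine Lemmas~\ref{lem interval} and~\ref{lem real}.
\end{proof}

Part i. also covers transcendental $\al$ in all but finitely many characteristics.
We show next that the exceptions cannot be avoided uniformly in $\cG$.

\section{Symplectic spaces}
\label{sec symp}

Let $V$ be a finite vector space over $\FF_2$ with a nondegenerate alternating form $\la\,,\ra$.
The transvections $\tau_x\colon v\mapsto v+\la v,x\ra x$ are $3$-transpositions generating $\Sp(V)$.
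Their Fischer space is $V^\sharp=V\sm\{0\}$, where $x\sim y$ if $\la x,y\ra=1$, and then $x\wedge y$ is the sum of $x$ and $y$ in $V$.

\begin{lemma}
\label{lem three}
For each power $r\geq4$ of $2$, there is a finite Fischer space $\cG$, with each point collinear to exactly $k=2r$ others, such that $M_\al(\cG)_\FF$ has a linear idempotent which is not Seress in each of the following cases:
\begin{enumerate}
\itemsep0pt
\item $\FF$ has characteristic $p$, where $0<p\leq r$, and $\al\neq0$;
\item $\FF$ has characteristic $0$ and $\al=\frac2{k-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a large enough $V$, take a hyperbolic plane $U$ and a totally isotropic subspace $I\subseteq U^\perp$ of size $r$.
Let $\cG$ be the union of the three cosets $X,Y,Z$ of $I$ through the points of $U^\sharp$.
This is a subspace of $V^\sharp$, in which two points are collinear exactly when they lie in different cosets.

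Put $f=\sigma_Y-\sigma_Z$.
For $x\in X$ we have $(x,f)=0$ and $\tau_xf=-f$, so $xf=\al f\neq0$ by \eqref{eq ad}.
For $S\subseteq X$, the idempotent $e=\sigma_S$ is linear, being obtained from $\id_X=\sigma_X$ by subtracting points, and $ef=\size S\al f$.
In case i., take $\size S=p$ and $x\in S$; then $f\in A^e_0$ and $x\in A^e_1$.
In case ii., take $S=X\sm\{x\}$; then $f\in A^e_1$ and $x\in A^e_0$.
In both cases \eqref{eq 10} fails.
\end{proof}

By ii., the bound $\frac2k$ in Theorem~\ref{thm special} cannot be replaced by $\frac ck$ for any constant $c>2$.

In characteristic $p$, very regular embeddings do not help, even for indeterminate $\al$.
Let $\cH\subseteq\cG$ come from $\Sym(p)\subseteq\Sym(p+1)$.
On $A/\la\cH\ra$, with the basis of transpositions $(i,p+1)$, the map $\Delta_\cH$ has matrix $p\cdot1-J=-J$, where $J$ is the $p\times p$ matrix of ones.
This is nonzero and nilpotent, so $\id_\cH$ is not diagonalisable.
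Thus \cite{rehren} Theorem 3.8 needs a restriction on the characteristic, which is implicit in its use of the Perron--Frobenius theorem.

\medskip
We turn to algebraic $\al$. In the next two lemmas, $\FF$ has characteristic $0$, $\al\neq0$, and $t=\frac4\al$.
We identify $M_\al(V^\sharp)_\FF$ with the functions $V\to\FF$ which vanish at $0$, and let $\tau_x$, $\rho(u)$ and $\Delta_S$ act on all functions $V\to\FF$.
We abbreviate $\id_{V^\sharp}$ and $\Delta_{V^\sharp}$ to $\id_V$ and $\Delta_V$.
Let $F_0(V)$ be the space of functions $f$ with $f(0)=0$ and $\sum_vf(v)=0$.
It contains the image of every $1-\tau_x$, and it is nonzero if $V\neq0$.

\begin{lemma}
\label{lem fourier}
Let $\size V=q^2$ with $q\geq2$.
Then $\Delta_V$ is diagonalisable on $F_0(V)$, with eigenvalues among $\frac12q(q\pm1)$.
If $q^2+t\neq0$, then $\id_V$ exists, and the corresponding eigenvalues of $\rho(\id_V)$ are
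\begin{equation}
\lm_\pm(q)=\frac{q(q\pm1)}{q^2+t}.
\end{equation}
\end{lemma}
\begin{proof}
The Fourier transform $\hat f(v)=\sum_y(-1)^{\la v,y\ra}f(y)$ preserves $F_0(V)$, and its square is multiplication by $q^2$.
Each point of $V^\sharp$ is collinear with $\frac12q^2$ others.
So, for $f\in F_0(V)$ and $v\neq0$,
\[
(\Delta_Vf)(v)=\tfrac12q^2f(v)-\sum_{y\sim v}f(y)=\tfrac12\bigl(q^2f(v)+\hat f(v)\bigr).
\]
This proves the first claim, and the second follows from \eqref{eq id}.
\end{proof}

Eigenvalues add under orthogonal sums. We use this to produce an accidental eigenvalue $0$.

\begin{lemma}
\label{lem algebraic}
If $\al\neq0$ is algebraic over $\QQ$, then for some $V$ there are subspaces $\cK\subseteq\cH\subseteq V^\sharp$ such that the linear idempotent $\id_\cH-\id_\cK$ of $M_\al(V^\sharp)_\FF$ exists and is not Seress.
\end{lemma}
\begin{proof}
Let $d=[\QQ(t):\QQ]$.
Choose distinct powers $q_1,\dotsc,q_d\geq2$ of $2$ with $q_i^2+t\neq0$, and symplectic spaces $U_i$ of size $q_i^2$.
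By Lemma~\ref{lem fourier} there are nonzero $f_i\in F_0(U_i)$ with
\[
\Delta_{U_i}f_i=\mu_if_i,\qquad\rho(\id_{U_i})f_i=\lm_if_i,\qquad\lm_i=\frac{2\mu_i}{q_i^2+t},
\]
where $\mu_i$ is a positive integer.
The $\lm_i$ form a $\QQ$-basis of $\QQ(t)$.
Indeed, a relation $\sum_ic_i/(q_i^2+t)=0$ over $\QQ$ makes $t$ a root of the polynomial $\sum_ic_i\prod_{j\neq i}(q_j^2+\xi)$ in $\xi$.
This has degree less than $d$, so it is zero, and evaluating at $\xi=-q_i^2$ gives $c_i=0$.

As $q\to\infty$, the elements $\lm_\pm(q)=(1\pm q^{-1})(1+q^{-2}t)^{-1}$ tend to $1$ in the finite-dimensional real algebra $\QQ(t)\otimes_\QQ\RR$.
Hence there is a positive integer $M$ such that, for all large $q$, all coordinates of both $\lm_\pm(q)$ in the basis $\lm_1,\dotsc,\lm_d$ are less than $M$.

Take a symplectic space $U$ of size $q^2$, with $q$ this large, which is the orthogonal sum of $M$ copies of each $U_i$ and one further summand.
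Let $\cK_0\subseteq U^\sharp$ be the union of the $dM$ copies of the spaces $U_i^\sharp$, and put $g=\id_U-\id_{\cK_0}$.
Let $E$ be the space of functions on $U$ on which, for each $i$, each of the $M$ copies of $\Delta_{U_i}$ acts as $\mu_i$.
A transvection belonging to one summand acts only on that coordinate.
So $E$ contains the product of the copies of the $f_i$, taken constant in the last coordinate, and $E\neq0$.
Also $E\subseteq F_0(U)$, since $\mu_i\neq0$.
The map $\Delta_U$ commutes with all transvections of $U$, so it preserves $E$, and by Lemma~\ref{lem fourier} it has an eigenvector $h\in E$.
Then, for one choice of sign,
\[
\rho(g)h=\theta h,\qquad\theta=\lm_\pm(q)-M(\lm_1+\dotsb+\lm_d).
\]
All coordinates of $\theta$ are negative rationals. Thus there are positive integers $n_0,n_1,\dotsc,n_d$ with
\begin{equation}
\label{eq zero}
n_0\theta+n_1\lm_1+\dotsb+n_d\lm_d=0.
\end{equation}

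Let $V=V_1\perp\dotsb\perp V_s$ consist of $n_0$ copies of $U$, followed by $n_i$ copies of $U_i$ for $i=1,\dotsc,d$. Note that $s\geq2$.
In $V_j$, let $(g_j,h_j,\theta_j)$ be the copy of $(g,h,\theta)$ or of $(\id_{U_i},f_i,\lm_i)$, as appropriate.
The $g_j$ are pairwise annihilating idempotents in $A=M_\al(V^\sharp)_\FF$, and
\[
e=g_1+\dotsb+g_s=\id_\cH-\id_\cK,
\]
where $\cH=\bigcup_jV_j^\sharp$ and $\cK$ is the union of the $n_0$ copies of $\cK_0$.

Define $0\neq f\in A$ by $f(v_1+\dotsb+v_s)=\prod_jh_j(v_j)$ for $v_j\in V_j$.
Let $x\in V_j^\sharp$, and choose $j'\neq j$.
Then $f(x)=0$ because $h_{j'}(0)=0$.
Also $\sum_{y\sim x}f(y)=0$, because the condition $y\sim x$ involves only the $j$th coordinate of $y$, and $h_{j'}$ has sum $0$.
Therefore $(x,f)=0$, and \eqref{eq ad} gives $g_jf=\rho(g_j)f=\theta_jf$ for every $j$.
By \eqref{eq zero}, $f\in A^e_0$.
But $g_s\in A^e_1$ and $g_sf=\lm_df\neq0$, so \eqref{eq 10} fails.
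\end{proof}

\begin{theorem}
\label{thm main}
Let $\FF$ be algebraically closed of characteristic not $2$, and $0\neq\al\in\FF$. The following are equivalent.
\begin{enumerate}
\itemsep0pt
\item For every Fischer space $\cG$, every idempotent of $M_\al(\cG)_\FF$ is Seress.
\item For every finite Fischer space $\cG$, every linear idempotent of $M_\al(\cG)_\FF$ is Seress.
\item $\FF$ has characteristic $0$ and $\al$ is transcendental over $\QQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly i. implies ii.
Lemmas~\ref{lem three} and~\ref{lem algebraic} show that ii. implies iii., and Theorem~\ref{thm generic} shows that iii. implies i.
\end{proof}

Symplectic spaces also settle the conjecture of \cite{rehren}, Section 2.
A subgroup is {\em parabolic} if it is generated by $3$-transpositions.
For a subspace $\cH\subseteq\cG$, the {\em boundary graph} $\cG/\cH$ consists of the points outside $\cH$ which are collinear with a point of $\cH$, two of them being adjacent when $x\wedge y\in\cH$.
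A connected maximal subspace $\cH$ of a connected $\cG$ is {\em very regular} if $\cG/\cH$ is connected.
The conjecture asserts that every connected maximal parabolic subgroup of a connected $3$-transposition group gives a very regular subspace.

\begin{theorem}
\label{thm conjecture}
The group $\Sp_{12}(2)$ has a connected maximal parabolic subgroup $\Sym(14)$ which is not very regular.
\end{theorem}
\begin{proof}
Let $V$ be the space of even subsets of $\{1,\dotsc,14\}$ modulo complementation, with $\la x,y\ra=\size{x\cap y}\bmod2$.
It is nondegenerate of dimension $12$, and each point of $V^\sharp$ has a unique representative of size $2$, $4$ or $6$.
The $2$-sets form a connected subspace $\cH$, whose transvections are the transpositions of $\Sym(14)$.
The other two orbits of this group on $V^\sharp$ are the $4$-sets and the $6$-sets.

A subspace containing $\cH$ is a union of orbits.
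Two $4$-sets meeting in one element are collinear, and their sum has size $6$.
Two $6$-sets meeting in one element are collinear, and their sum is the complement of a $4$-set.
So $\cH$ is a maximal subspace.
The subgroup $\Sym(14)$ is proper, being intransitive on $V^\sharp$, and so it is maximal parabolic.
The boundary graph has point set $V^\sharp\sm\cH$, and adjacent points lie in the same orbit, so it is disconnected.
\end{proof}

\section{Eigenspaces and tori}
\label{sec tori}

In this section $\cG$ is finite, $\FF$ is algebraically closed of characteristic $0$, $\al$ is transcendental, and $A=M_\al(\cG)_\FF$.
Fix an embedding $\EE\to\FF$ as in the proof of Theorem~\ref{thm generic}, so that the idempotents of $A$ are the $e_S$.
Relations between them, and the dimensions of their eigenspaces, can be computed over $\QQ((\bt))$, where Lemma~\ref{lem real} applies.
By \eqref{eq id} and Lemma~\ref{lem hensel}, $e_\cH=\id_\cH$ for every subspace $\cH$, and
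\begin{equation}
\label{eq complement}
e_{\cG\sm S}=\id_\cG-e_S.
\end{equation}

\begin{lemma}
\label{lem orth}
We have $e_Se_T=0$ if and only if $S\cap T=\emptyset$ and no line $\ell$ has $\size{\ell\cap S}=\size{\ell\cap T}=1$.
In that case $e_S+e_T=e_{S\cup T}$.
\end{lemma}
\begin{proof}
We work over $\QQ[[\bt]]$, and put $e=e_S$, $f=e_T$, $p=ef$ and $w=\om(e,f)$.

Suppose that $p=0$. Reduction modulo $\bt$ gives $S\cap T=\emptyset$, so the idempotent $e+f$ is $e_{S\cup T}$.
By Lemma~\ref{lem real}, $w=0$.
A line with $\size{\ell\cap S}=\size{\ell\cap T}=1$ would have coefficient congruent to $\pm1$ in $w$, by \eqref{eq det}. So there is no such line.

Conversely, suppose that $S$ and $T$ satisfy the two conditions.
For a vector in the algebra or in $W$, let $\nu$ denote the least $\bt$-adic valuation of its coordinates, with $\nu(0)=\infty$.
Applying Lemma~\ref{lem comm} to the vectors $e$ and $f$ gives
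\[
(\ad(e)-1)p=\bt\,\kappa(w)e,\qquad(\ad(f)-1)p=-\bt\,\kappa(w)f.
\]
Modulo $\bt$, the maps $\ad(e)-1$ and $\ad(f)-1$ are diagonal.
Since $S\cap T=\emptyset$, at each point at least one of them has a nonzero entry.
Looking at a coordinate of $p$ of least valuation, we obtain $\nu(p)\geq\nu(w)+1$.

Similarly, Lemma~\ref{lem theta} gives
\[
(\Theta_e-1)w=\om(e,p),\qquad(\Theta_f-1)w=-\om(f,p).
\]
Modulo $\bt$, the maps $\Theta_e-1$ and $\Theta_f-1$ are diagonal, with entries $\size{\ell\cap S}-1$ and $\size{\ell\cap T}-1$ at the line $\ell$.
At least one of these is nonzero, so $\nu(w)\geq\nu(p)$.
The two inequalities force $\nu(p)=\infty$, that is, $p=0$.
\end{proof}

\begin{definition}
For $S\subseteq\cG$, the graph $\Gamma(S)$ has point set $S$, and $x,y\in S$ are adjacent if $x\sim y$ and $x\wedge y\notin S$.
\end{definition}

\begin{theorem}
\label{thm eigenspaces}
The idempotents $e_C$, for $C$ a connected component of $\Gamma(S)$, form a basis of the $1$-eigenspace of $e_S$.
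Those for $C$ a connected component of $\Gamma(\cG\sm S)$ form a basis of its $0$-eigenspace.
\end{theorem}
\begin{proof}
By \eqref{eq complement} it suffices to prove the first claim. We work over $\QQ((\bt))$.
If $C$ is a component of $\Gamma(S)$, then $C$ and $S\sm C$ satisfy the conditions of Lemma~\ref{lem orth}.
Hence $e_S=e_C+e_{S\sm C}$ and $e_Se_C=e_C$.

Choose a point $x_C$ in each component.
The square matrix of coordinates $(e_C)_{x_{C'}}$ is congruent to the identity modulo $\bt$, so it is invertible.
Thus the $e_C$ are independent, and it remains to show that a vector $z$ with $e_Sz=z$ which vanishes at every $x_C$ is zero.

If it is not, scale $z$ so that it has coordinates in $\QQ[[\bt]]$ and nonzero reduction $\bar z$ modulo $\bt$.
The equation $e_Sz=z$ shows that $\bar z$ is supported on $S$.
By Lemma~\ref{lem real}, $\om(e_S,z)=0$.
For an edge $\{x,y\}$ of $\Gamma(S)$, the coefficient \eqref{eq det} of $\om(x,y)$ in $\om(e_S,z)$ reduces to $\bar z_y-\bar z_x$.
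So $\bar z$ is constant on each component, and therefore $\bar z=0$, a contradiction.
\end{proof}

For a subspace $\cH$, the graph $\Gamma(\cG\sm\cH)$ is the boundary graph together with some isolated points.
If $\cH$ is connected and maximal in a connected $\cG$, there are no such isolated points, and being very regular means exactly that the $0$-eigenspace of $\id_\cH$ has dimension $1$.
In the example of Theorem~\ref{thm conjecture} it has dimension $2$.

Meyer and Neutsch \cite{mn} described the tori of the Griess algebra in terms of decompositions of the identity into indecomposable idempotents.
In our setting all such decompositions can be listed.

\begin{theorem}
\label{thm tori}
The assignment $\{S_1,\dotsc,S_r\}\mapsto\la e_{S_1},\dotsc,e_{S_r}\ra$ is a bijection onto the maximal associative subalgebras of $A$ from the partitions of $\cG$ into nonempty sets such that
\begin{center}
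i. no line meets three different parts,\quad and\quad ii. every $\Gamma(S_i)$ is connected.
\end{center}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm generic}, an associative subalgebra $U$ has no nonzero nilpotent elements.
As it is commutative and finite-dimensional, $U\cong\FF^r$.
So $U$ has a unique basis of pairwise annihilating idempotents $e_{S_1},\dotsc,e_{S_r}$, and conversely any such family spans an associative subalgebra.
Put $S_0=\cG\sm(S_1\cup\dotsb\cup S_r)$.
By Lemma~\ref{lem orth}, the families which occur are exactly those of disjoint nonempty sets $S_1,\dotsc,S_r$ such that no line meets three of $S_0,S_1,\dotsc,S_r$.

If $S_0\neq\emptyset$, we can enlarge $U$ by adjoining $e_{S_0}$.
If some $\Gamma(S_i)$ has a component $C\neq S_i$, then no line meets all of $C$, $S_i\sm C$ and $\cG\sm S_i$.
So we can enlarge $U$ by replacing $e_{S_i}=e_C+e_{S_i\sm C}$ with its two summands.

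Conversely, suppose that $S_0=\emptyset$ and ii. holds.
Then $\sum_ie_{S_i}=\id_\cG$, and the $1$-eigenspace of $e_{S_i}$ is $\la e_{S_i}\ra$ by Theorem~\ref{thm eigenspaces}.
If $u$ lies in an associative subalgebra containing $U$, then each $e_{S_i}u$ lies in that eigenspace.
Hence $u=\sum_ie_{S_i}u\in U$, and $U$ is maximal.
\end{proof}

For $\Sym(n)$, the subsets of $\cG$ are the graphs on $n$ labelled vertices.
The partitions satisfying i. are the edge-colourings of the complete graph with no three-coloured triangle, whose structure was found by Gallai \cite{gallai}.

For example, let $n=5$, let $S$ be a pentagon, and let $T$ be the complementary pentagon.
Both $\Gamma(S)$ and $\Gamma(T)$ are connected, so $e_S$ and $e_T$ span a torus.
Direct multiplication gives $(\sigma_S-\sigma_T)^2=(1-\al)\sigma_\cG$, and therefore
\begin{equation}
e_S,\,e_T=\frac12\left(\frac{\sigma_\cG}{1+3\al}\pm\frac{\sigma_S-\sigma_T}{\sqrt{(1-\al)(1+3\al)}}\right).
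\end{equation}
These idempotents are not defined over $\QQ(\al)$. Hence they are not linear, and this torus does not come from a chain of parabolic subgroups.

\end{document}
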